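# Optimal noise suppression in a temporally multiplexed cold atom quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal multiplexing speeds up quantum repeaters based on the Duan-Lukin-Cirac-Zoller (DLCZ) protocol, but every write pulse adds noise to all stored modes. The best remedy so far, a cavity that enhances only the write photon, is expected to support a number of modes of the order of its finesse. We show theoretically that this number can instead grow as the product of the finesse, the optical depth and the number $L$ of storage levels. The protocol combines a mode-selective read-out with shelving of blocks of spin waves. We also prove that it is optimal. At any Raman gain, and for arbitrary write pulses, local control and linear read-out, the pair probabilities $p_m$ and cross-correlations $g^{(2)}_m$ obey $\sum_m p_m(g^{(2)}_m-2)\le LC_w$, where $C_w$ is the collective cooperativity of the write transition. The protocol saturates this bound asymptotically. For an ideal cloud with optical depth 100 and a cavity enhancement of 14, it supports 646 modes with one level and 1948 with four, at $p_m=1\%$ and $g^{(2)}_m\ge50$. The established noise law allows 29.

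---

A quantum repeater link has to wait for a heralding signal after each attempt to create entanglement [1]. A memory that holds many temporal modes can fill this waiting time with further attempts, and the rate then grows with the total pair probability per train of attempts [2]. What matters for such a memory is how large this probability can be made at a given quality of the photon-memory correlations.

Cold atomic gases operated with the DLCZ protocol [3] offer efficient retrieval and long storage times [4,5]. Their spin waves can be assigned to different time bins with a reversible field gradient [6] or by changing the direction of the write beam. The second method has given 19 modes in one memory [7] and a 12-mode elementary link [8]. In both cases, unobserved Raman scattering produces read-out noise proportional to the number of modes $N_m$. Simon, de Riedmatten and Afzelius proposed to reduce it with a cavity that couples to the write photon only [9]. Heller *et al.* realized this proposal, obtaining a 14-fold noise reduction and 10 modes [10]. Asymmetric collection optics have since given a factor 1.7 [11].

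In the theory used in Refs. [9–11], the number of useful modes is set by the ratio between the write and read collection fractions, which for a cavity is of the order of the finesse. That theory also implies that a cavity for the read photon cancels the benefit. Cavity read-out of multiplexed spin waves has nevertheless been proposed [12] and used with 12 modes [13]. To our knowledge, the actual noise limit has not been determined. In this paper we find this limit and give a protocol that attains it. At the same finesse, the noise is lower than the established value by about $Ld/4$, where $d$ is the optical depth and $L$ is the number of storage levels. A capacity linear in $d$ is known for absorptive memories, where it is set by loss [14], whereas here it is set by noise. All our results are analytical.

We consider the system of Ref. [10]. A cloud of $N$ atoms of length $l$ is prepared in $|g\rangle$ inside a ring cavity. Off-resonant write pulses drive $|g\rangle\to|e\rangle$, and $|e\rangle$ decays to $|g\rangle$ and to the storage level $|s\rangle$ with branching ratios $\xi_{eg}$ and $\xi_{es}$. Each pulse puts on average $p$ write photons into the cavity. Between pulses, a field gradient shifts the wavevector of all spin waves by $2\pi/l$. Let $\beta_w$ ($\beta_r$) be the fraction of the write (read) photons of a single atom that enter the collected mode. For a cavity of finesse $\mathcal F$ that couples only to the write photon,

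$$
E\equiv\frac{\beta_w}{\beta_r}=\frac{2\mathcal F}{\pi},\qquad d=4N\beta_r\xi_{eg},\qquad C_w\equiv N\beta_w=\frac{Ed}{4\xi_{eg}}, \tag{1}
$$

where $e^{-d}$ is the resonant single-pass transmission on $|g\rangle\to|e\rangle$. The established expression for the noise, at unit detection efficiency, is [10]

$$
p^{\rm noise}_{r|w}=p\,(N_m-p^{\rm int}_{r|w})\,\frac{\beta_r}{\beta_w}\,\xi_{eg}, \tag{2}
$$

with $p^{\rm int}_{r|w}$ the intrinsic retrieval efficiency.

Equation (2) treats the unwanted atoms in $|s\rangle$ as independent emitters, all of which are read out. It is more useful to count excitations per spin wave mode. The write train transfers a fraction $N_mp/C_w$ of the atoms incoherently, which gives every mode a thermal occupation of that size. Residual populations limit echo memories in a similar way [15,16]. By Eq. (1), the noise in Eq. (2) amounts to collecting this background from $d/4$ modes, although the signal occupies only one.

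This suggests two changes. First, the read-out should be mode selective. A short, far-detuned read pulse empties the phase-matched mode at a collectively enhanced rate, before the other modes have time to emit. Second, the background should be shared among several levels. After each block of $N_m/L$ write pulses except the last, a global $\pi$ pulse moves the content of $|s\rangle$ to an empty ground level. The block that contains the heralded mode is later moved back, rephased and read. The mode selectivity of cavity memories [17,18], storage in several sublevels [19,20] and the transfer of DLCZ spin waves between levels [21] are all known. Our contribution is their effect on the multiplexing noise and the proof of optimality.

We solve the write and read dynamics to all orders in $p$, including depletion of $|g\rangle$ and dephasing of stored spin waves by later write pulses (see the Supplemental Material). For every mode, the cross-correlation $g^{(2)}_{w,r}=p_{w,r}/(p_wp_r)$ between write and read photons satisfies

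$$
g^{(2)}_{w,r}\ \ge\ 1+\frac{1-\epsilon}{K\,p\,\left[1+N_m/(LC_w)\right]},\qquad \epsilon=\frac{N_mp}{\xi_{es}C_w}, \tag{3}
$$

provided that $\epsilon<1/2$. Here $\epsilon$ bounds the probability that an atom scatters any photon during the train, and $K$ is the effective number of modes that are read. For $\epsilon\ll1$, the ratio of multiplexing noise to signal is lower than in Eq. (2) by $Ld/(4K)$, even if Eq. (2) is evaluated at unit retrieval efficiency.

The value of $K$ depends on the read-out. If the read photon is also resonant with the cavity, with cooperativity $C_r=Ed/4$, then

$$
K=1+\xi_{es}h,\qquad p^{\rm int}_{r|w}\ge(1-\epsilon)\,\frac{C_r}{1+C_r}\left[1-e^{-(1+C_r)h}\right], \tag{4}
$$

where $h$ is the single-atom scattering rate integrated over the read pulse. Choosing $1/C_r\ll h\ll1$ gives both $K\simeq1$ and efficient retrieval. A read cavity is therefore compatible with temporal multiplexing. The other modes in $|s\rangle$ lose only a fraction $1-e^{-h}$ of their excitation and can be read later.

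The cavity of Ref. [10], from which the read photon is decoupled, can also be kept. At large $d$, a detuned read pulse of suitable area then retrieves 73% of the spin wave with $K=1.07$. In contrast, a resonant pulse that empties $|s\rangle$ has $K\simeq\sqrt{d/4\pi}$. This is already below the value implied by Eq. (2), which neglects reabsorption, but it gives a number of modes that grows only as $\sqrt d$. To lowest order in $p$, writing without any cavity is the case $E=1$, so an optically thick cloud permits temporal multiplexing in free space as well.

We now ask whether a different sequence could do better. We allow write pulses of any strength and any profile in space and time, and any cavity linewidth. We also allow position-dependent level shifts, rotations among the $L$ storage levels, and optical pumping, at any time. The read-out may be any linear phase-insensitive process, chosen separately for each mode. If $p_m$ is the mean number of write photons in time bin $m$ and $g^{(2)}_m$ is its cross-correlation, then

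$$
\sum_{m=1}^{N_m}p_m\left(g^{(2)}_m-2\right)\ \le\ LC_w . \tag{5}
$$

The correlation in excess of the classical value 2 is thus a fixed resource that the modes have to share. The reason is that an atom scatters into free space whenever it scatters into the cavity, and it has only $L$ coherences in which to keep a record of that light.

Equation (3) saturates Eq. (5), up to the factor $K\to1$, when $p\to0$ and then $N_m\to\infty$. For weak pulses the protocol is also optimal at each finite $N_m$. If every mode must have $g^{(2)}_m\ge g_0>2$, the largest possible number of pairs per train, $P_{\max}=\sup\sum_mp_m$, obeys

$$
\frac{LC_w}{K(g_0-1)+L/\xi_{es}}\ \le\ P_{\max}\ \le\ \frac{LC_w}{g_0-2}. \tag{6}
$$

The lower bound holds for $K(g_0-1)>L/\xi_{es}$. The ratio of the two sides tends to $K$ at large $g_0$, which is the regime needed for repeaters.

Finally, Table I evaluates these results for the cavity enhancement and level scheme of Ref. [10], with $d=100$. This corresponds to $C_r=350$, close to the value 300(30) measured in a cold atom ring cavity [22]. The second row separates the effect of the more complete noise model from that of the new protocol. Reabsorption accounts for a factor of about 7.6 in the number of modes, and selective read-out and shelving each add a factor of about 3. The intrinsic retrieval efficiencies at $p=1\%$ in the last two rows exceed 93% and 82%. With the 800 ns pulse spacing of Ref. [10], one level is enough to fill the 500 μs waiting time of a 100 km link.

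| Scheme | Modes at $p=1\%$ | Pairs per train, $p\to0$ | Upper bound, Eq. (6) |
|---|---|---|---|
| Law of Ref. [10], unit efficiency | 29 | 0.57 | 14.6 |
| Resonant read-out with reabsorption (estimate) | 220 | 4.3 | 14.6 |
| Selective cavity read-out, $L=1$ | 646 | 12.7 | 14.6 |
| Selective cavity read-out, $L=4$ | 1948 | 38 | 58 |

*Table I. Calculated performance at $g^{(2)}_{w,r}\ge50$ for $E=14$, $d=100$, $\xi_{eg}=1/2$ and $\xi_{es}=1/6$. The modes and pairs in the last two rows are lower bounds.*

These numbers describe the limit set by spontaneous scattering. Approaching them requires a storage time longer than the train, for instance in an optical lattice [5]. It also requires homogeneous light shifts and accurate transfer pulses, none of whose errors are included here. At low optical depth there is little to gain from the read-out alone, since a resonant pulse already has $K=1.14$ at $d=5$. The bound (5) assumes independent free-space scattering and one cavity mode with vacuum input. It does not cover ordered or interacting atoms, feedback during the train, or schemes in which the atoms absorb light from the cavity between write pulses.

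In conclusion, the number of temporal modes that a DLCZ memory can hold at low noise is set by $LC_w$. A short detuned read pulse and a few global transfer pulses reach this limit, which exceeds the established one by about $Ld/4$. The gain multiplies any improvement of the finesse and can be combined with spatial multiplexing.

---

# Supplemental Material

This supplement derives the state left by the write train and the noise of three types of read-out. It then proves the sum rule and explains the parameters used in Table I.

## Theory model for the write pulse train

We use the usual Heisenberg-Langevin description of a dilute ensemble. The atoms are at rest and scatter independently into free space, and $|e\rangle$ is adiabatically eliminated. We take $N\gg1$ at fixed cooperativity. The equations for the collective coherences are then linear, with coefficients given by the mean populations $P_g$ and $P_s$, and the fields are Gaussian. As usual, $p_w$, $p_r$ and $p_{w,r}$ denote normally ordered photon counting moments. Losses outside the cloud cancel in $g^{(2)}_{w,r}$ and are omitted.

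In this section and the next, the cloud is uniform, the gradient acts only between pulses, and the cavity follows the atoms adiabatically. We take $N_m$ to be a multiple of $L$. The Fourier modes $S_k=N^{-1/2}\sum_je^{-ikz_j}|g\rangle_j\langle s|$, with $k$ a multiple of $2\pi/l$ measured from phase matching, then evolve independently. They obey $[S_k,S_k^\dagger]=\nu\equiv P_g-P_s$. Each write pulse couples a previously unused mode $S$ to the cavity.

We measure time by $\theta$, the integrated rate of free-space scattering from $|g\rangle$ to $|s\rangle$. The total scattering rate of $|g\rangle$ is then $\gamma=1/\xi_{es}$, and

$$
P_s'=P_g,\qquad P_g'=-(1-\xi_{eg})\gamma P_g. \tag{S1}
$$

In particular $P_g\ge e^{-\gamma\theta}$. During its own pulse, the mode obeys

$$
S'=\tfrac12(C_w\nu-\gamma)S+\sqrt{C_w}\,\nu\,a_{\rm in}^\dagger+f,\qquad a_{\rm out}=a_{\rm in}+\sqrt{C_w}\,S^\dagger . \tag{S2}
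$$

During the other pulses the terms containing $C_w$ are absent, whether or not the mode has been shelved. The Einstein relations fix the diffusion coefficients of $f$ as $P_s'+\gamma P_s$ in normal order and $P_g'+\gamma P_g$ in antinormal order.

Let $Y=\langle SS^\dagger\rangle$ and $X=Y-P_g=\langle S^\dagger S\rangle-P_s$. Equation (S2) gives a photon flux $C_wY$ and

$$
X'=C_w\nu Y-\gamma X, \tag{S3}
$$

with $X=0$ before the pulse. We end each pulse when $\int C_wY\,d\theta=p$.

As long as $\nu\ge0$, Eq. (S3) implies $0\le X\le p$. Hence $Y\ge P_g$, and $\int P_g\,d\theta\le p/C_w$ for each pulse. Equation (S1) then gives $1-P_g\le\epsilon$ and $P_s\le\epsilon$. Thus $\nu\ge1-2\epsilon>0$, and by continuity these bounds hold during the whole train. Each storage level receives only $N_m/L$ pulses, so at the end

$$
P_s\le n\equiv\frac{N_mp}{LC_w},\qquad \langle S_k^\dagger S_k\rangle\le p+n\quad\text{for all }k. \tag{S4}
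$$

Next we bound the correlation with the write photon. Let $\Theta$ be the end of the train. From $\int_0^\Theta e^{-\gamma\theta}d\theta\le\int_0^\Theta P_g\,d\theta\le N_mp/C_w$ we obtain $e^{-\gamma\Theta}\ge1-\epsilon$. For $\theta$ within the pulse that writes $S$, Eq. (S2) gives

$$
\langle S(\Theta)a_{\rm out}(\theta)\rangle=\sqrt{C_w}\,G(\theta)\,Y(\theta),
$$

where $G(\theta)$ is the amplitude propagator from $\theta$ to $\Theta$. Since $\nu\ge0$, we have $G^2\ge e^{-\gamma(\Theta-\theta)}$. Together with $Y\ge e^{-\gamma\theta}$ this gives $G^2Y\ge1-\epsilon$, and therefore

$$
\int|\langle S(\Theta)a_{\rm out}(\theta)\rangle|^2d\theta=\int (G^2Y)\,C_wY\,d\theta\ \ge\ (1-\epsilon)p. \tag{S5}
$$

## Read-out noise – dependence on the read pulse and geometry

Suppose that the read-out converts mode $k$ into $\eta_k\langle S_k^\dagger S_k\rangle$ photons, with $k=0$ the rephased mode. Only this mode is correlated with the selected write bin. Wick's theorem and Eq. (S5) give

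$$
p_{w,r}-p_wp_r\ \ge\ \eta_0(1-\epsilon)p. \tag{S6}
$$

The background-subtracted retrieval efficiency is thus at least $\eta_0(1-\epsilon)$. Equation (3) follows once we show that $p_r\le K\eta_0(p+n)$.

*Cavity read-out.* We now measure time by the integrated scattering rate of $|s\rangle$, which runs from 0 to $h$. For a far-detuned read pulse,

$$
S_0'=-\tfrac12(1+C_r\nu)S_0-\sqrt{C_r}\,\nu\,r_{\rm in}+f,\qquad r_{\rm out}=r_{\rm in}+\sqrt{C_r}\,S_0 . \tag{S7}
$$

The other modes do not couple to the cavity, and their amplitudes decay at rate $1/2$. Since $\nu\le1$,

$$
\eta_0=C_r\int_0^he^{-\int_0^{\tau}(1+C_r\nu)}d\tau\ \ge\ \frac{C_r}{1+C_r}\left[1-e^{-(1+C_r)h}\right].
$$

The normally ordered diffusion coefficient of $f$ is $P_s'+P_s=\xi_{es}P_s\le\xi_{es}n$. It describes atoms that scatter and fall back into $|s\rangle$. Because $\nu$ increases during the read pulse, an excitation added in this way is emitted with efficiency at most $\eta_0$. Hence $p_r\le\eta_0(p+n+\xi_{es}hn)$, which proves Eqs. (3) and (4).

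*Single-pass detuned read-out.* With $D=d/4$ and position $z\in[0,1]$, the spin wave and the read field $\mathcal E$ obey

$$
\partial_\tau S=-\tfrac12S-\sqrt D\,\nu\,\mathcal E+f,\qquad \partial_z\mathcal E=\sqrt D\,S .
$$

The initial spin wave contributes to the output through the standard Raman kernel [23],

$$
\mathcal E(1,\tau)=\sqrt D\,e^{-\tau/2}\int_0^1J_0\!\left(x\sqrt{1-z}\right)S(z,0)\,dz,\qquad x^2=4D\int_0^\tau\nu .
$$

At a fixed final value of $x$, the pulse has $h=O(1/d)$. The factor $e^{-\tau/2}$, the change of $\nu$ and the force $f$ therefore give relative corrections of order $1/d$. Using Parseval's identity for the sum over $k$, we find to leading order

$$
\nu\,\eta_0=\int_0^x\frac{2J_1^2(x')}{x'}dx'=1-J_0^2(x)-J_1^2(x),
$$

$$
\nu\sum_k\eta_k=\int_0^x\frac{x'}2\left(J_0^2+J_1^2\right)dx'=\frac{x^2}2\left[J_0^2(x)+J_1^2(x)\right]-\frac x2J_0(x)J_1(x).
$$

By Eq. (S4), we can take $K=\sum_k\eta_k/\eta_0$. At the first zero of $J_0$, where $x=2.405$ and $J_1^2=0.2695$, the two expressions equal 0.730 and 0.779. This gives $K=1.07$.

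*Complete resonant read-out.* For comparison we use a result of Ref. [24], which neglects depletion and decay back into $|s\rangle$. Complete retrieval of a spin wave $S(z)$ yields $\iint\mathcal K(z,z')\langle S^\dagger(z)S(z')\rangle\,dz\,dz'$ photons, where $z$ is measured from the exit and

$$
\mathcal K(z,z')=De^{-D(z+z')}I_0\!\left(2D\sqrt{zz'}\right).
$$

A flat spin wave has $1-\eta_0=e^{-2D}[I_0(2D)+I_1(2D)]$. The derivative of $xe^{-x}[I_0(x)+I_1(x)]$ is $e^{-x}I_0(x)$, so that $\sum_k\eta_k=\int_0^1\mathcal K(z,z)\,dz=D(1-\eta_0)$. Thus

$$
K=\frac{D(1-\eta_0)}{\eta_0}. \tag{S8}
$$

This equals 1.14 at $d=5$ and 3.17 at $d=100$, and it approaches $\sqrt{d/4\pi}$ at large $d$.

## Sum rule for the cross-correlation

*General write sequence.* We divide the cloud into cells $j$ within which all atoms see the same fields. Their cooperativities $C_j$ add up to $C_w$, and the bound will not depend on their number. We assume that $|g\rangle$ stays more populated than any storage state, and that the controls do not mix it coherently with the storage levels. The $L$ collective coherences between $|g\rangle$ and these levels can then be normalized to a vector $b_j$ of bosonic operators, initially in vacuum.

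Let $a$ be the cavity mode, $\kappa$ its energy decay rate, and $c=\sqrt\kappa\,a^\dagger/2$. The dynamics has the form

$$
\dot b_j=A_jb_j+U_j\left(f_j^\dagger+\iota_jc\right)+V_jv_j,\qquad A_j+A_j^\dagger=U_jU_j^\dagger-V_jV_j^\dagger, \tag{S9}
$$

$$
\frac2\kappa\dot c=-c+a_{\rm in}^\dagger+\frac12\sum_j\iota_j^\dagger U_j^\dagger b_j,\qquad a_{\rm out}^\dagger=2c-a_{\rm in}^\dagger . \tag{S10}
$$

Here $a_{\rm in}$ and the vectors $f_j$ and $v_j$ are vacuum inputs. The matrices $A_j$, $U_j$ and $V_j$ are arbitrary bounded functions of time that vanish outside $[0,T]$. The relation between them preserves the commutators. The matrix $U_j$ describes gain, $V_j$ describes loss, and $A_j$ contains the coherent control.

The map $\iota_j$ is defined by $\iota_jc=\sqrt{C_j}\,(c,0,\dots,0)^T$. The cavity thus couples through the first column $u_j$ of $U_j$, which expresses that the same Raman transition also radiates into free space. This form remains valid with depletion. For the jump operator $J\propto|s\rangle\langle g|$ and any coherence $\sigma$, the cavity coupling is $\sqrt{C_j}\langle[\sigma,J]\rangle$. The normally ordered diffusion coefficient is at least $\langle[\sigma,J]^\dagger[\sigma,J]\rangle\ge|\langle[\sigma,J]\rangle|^2$. Hence $U_jU_j^\dagger\ge u_ju_j^\dagger$, and $u_j$ can be chosen as a column of $U_j$.

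*Reduction to single modes.* Each detected read mode is a linear combination $r$ of the components of the $b_j(T)$, plus independent noise. That noise can only lower $g^{(2)}$, so we drop it. For a normalized temporal mode $\alpha$, define $w_\alpha^\dagger=\int\alpha^*(t)\,a_{\rm out}^\dagger(t)\,dt$ and

$$
\chi(\alpha)=\sup_r\frac{|\langle w_\alpha r\rangle|^2}{\langle r^\dagger r\rangle}-\langle w_\alpha^\dagger w_\alpha\rangle=1-\inf_r\left\langle(w_\alpha^\dagger-r)^\dagger(w_\alpha^\dagger-r)\right\rangle . \tag{S11}
$$

The second form follows by minimizing over the complex prefactor of $r$.

Phase symmetry gives $\langle a_{\rm out}^\dagger r\rangle=0$. By Wick's theorem, $p_m(g^{(2)}_m-1)$ is then a weighted mean, over the detected read modes, of $\int_{{\rm bin}\,m}|\langle a_{\rm out}r\rangle|^2dt/\langle r^\dagger r\rangle$. Each such integral equals $|\langle w_\alpha r\rangle|^2$ for some normalized $\alpha$ supported in the bin, and $p_m\ge\langle w_\alpha^\dagger w_\alpha\rangle$. Hence $p_m(g^{(2)}_m-2)$ is at most the supremum of $\chi(\alpha)$ over bin $m$. The bins are disjoint, so it suffices to prove $\sum_m\chi(\alpha_m)\le LC_w$ for every orthonormal family $\alpha_m$.

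*A variational inequality.* The operator $O=w_\alpha^\dagger-r$ is linear in the annihilation operators $b_j(0)$ and $v_j$ and in the creation operators $a_{\rm in}^\dagger$ and $f_j^\dagger$. Replace the former by zero and the latter by square-integrable functions $x=(x_0,x_1,\dots)$. Equations (S9) and (S10) then have a classical solution, whose output we call $y$.

Under this replacement $O$ becomes a linear functional $O[x]$, whose squared norm is the vacuum expectation $\langle O^\dagger O\rangle$. Therefore $\langle O^\dagger O\rangle\ge2\,{\rm Re}\,O[x]-\|x\|^2$. If $x$ makes all $b_j(T)$ vanish, then $O[x]=(\alpha,y)$ for every $r$, where $(\cdot,\cdot)$ is the $L^2$ scalar product. For any such input,

$$
\chi(\alpha)\le1-2\,{\rm Re}(\alpha,y)+\|x\|^2 . \tag{S12}
$$

*Inputs that leave the atoms empty.* Fix a function $c(t)$ on the real line, with $c$ and $\dot c$ square integrable. Consider the auxiliary equation

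$$
\dot b_j=(A_j-U_jU_j^\dagger)b_j+U_j\varphi,\qquad b_j(0)=0.
$$

The map $\varphi\mapsto b_j(T)$ has rank at most $L$. Let $\Pi_j$ be the projector onto the orthogonal complement of its kernel. We choose $\varphi=(1-\Pi_j)\iota_jc$, so that $b_j(T)=0$, and we set

$$
z_j=U_j^\dagger b_j,\qquad x_j=-\Pi_j\iota_jc-z_j .
$$

Then $b_j$ solves Eq. (S9) with input $x_j$. Define the bounded operators $Z$ and $Q$ by

$$
Zc=\sum_j\iota_j^\dagger z_j,\qquad Q=\sum_j\iota_j^\dagger\Pi_j\iota_j .
$$

The operator $Q$ is positive, and ${\rm tr}\,Q\le L\sum_jC_j=LC_w$.

Integrating $d|b_j|^2/dt$ with Eq. (S9) and dropping the loss term gives

$$
0\le\|z_j\|^2+2\,{\rm Re}(z_j,x_j+\iota_jc)=\|\Pi_j\iota_jc\|^2-\|x_j\|^2+2\,{\rm Re}(z_j,\iota_jc).
$$

Summing over the cells, we obtain

$$
0\le\sum_{j\ge1}\|x_j\|^2\le(c,Qc)+2\,{\rm Re}(c,Zc). \tag{S13}
$$

Equation (S10) is satisfied with

$$
x_0=c+\frac2\kappa\dot c-\frac12Zc,\qquad y=c-\frac2\kappa\dot c+\frac12Zc .
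$$

Since ${\rm Re}(c,\dot c)=0$, we have $\|y\|^2-\|x_0\|^2=2\,{\rm Re}(c,Zc)$. With Eq. (S13) this gives $\|x\|^2\le\|y\|^2+(c,Qc)$, and Eq. (S12) becomes

$$
\chi(\alpha)\le\|\alpha-y\|^2+(c,Qc). \tag{S14}
$$

*Choice of the cavity field.* Let

$$
M=1-\frac2\kappa\partial_t+\frac12Z+\frac12Q .
$$

By Eq. (S13), ${\rm Re}(c,Mc)\ge(c,(1+Q/4)c)$. As $M$ is the sum of a skew-adjoint and a bounded operator, $M^\dagger$ obeys the same inequality, and $M$ is invertible. We take $c=M^{-1}\alpha$ and define $W=(1+Q/4)^{1/2}M^{-1}$. For any $\alpha$,

$$
\|W\alpha\|^2\le{\rm Re}(c,\alpha)\le\|c\|\,\|\alpha\|\le\|W\alpha\|\,\|\alpha\|,
$$

so $\|W\|\le1$. Moreover $\alpha-y=Qc/2$, and Eq. (S14) reads

$$
\chi(\alpha)\le\left(c,(Q+Q^2/4)c\right)=(\alpha,W^\dagger QW\alpha).
$$

Summing over an orthonormal family gives

$$
\sum_m\chi(\alpha_m)\le{\rm tr}(W^\dagger QW)\le{\rm tr}\,Q\le LC_w .
$$

This proves Eq. (5) and the upper bound in Eq. (6).

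*Finite number of modes.* For weak write pulses $\|Z\|\to0$, and $M_0=M-Q/2$ has an inverse of norm at most $(1-\|Z\|/2)^{-1}$. Choosing $c=\lambda M_0^{-1}\alpha$ in Eq. (S14) gives $y=\lambda\alpha$ and

$$
\sum_m\chi(\alpha_m)\le N_m(1-\lambda)^2+\frac{\lambda^2LC_w}{(1-\|Z\|/2)^2}.
$$

With $\lambda=N_m/(N_m+LC_w)$, the right side tends to $N_m/[1+N_m/(LC_w)]$. Equation (3) attains this value as $p\to0$ and $K\to1$.

## Level scheme and parameter choice

We take the $^{87}$Rb states $|g\rangle=|F=1,m_F=1\rangle$, $|s\rangle=|2,1\rangle$ and $|e\rangle=|F'=2,m_F=2\rangle$. They have $\xi_{eg}=1/2$ and $\xi_{es}=1/6$ on both D lines. The D1 line is preferable at large detuning, because $\sigma^+$ light then couples $|g\rangle$ and $|s\rangle$ only to $|e\rangle$.

With $E=14$ and $d=100$ we have $C_w=700$ and $C_r=350$. The choice $h=5/351$ gives $\eta_0>0.99$ and $K<1.0024$. Equation (S7) assumes that the cavity is tuned to its dispersively shifted resonance. It also assumes $C_r(\Gamma/2\Delta)^2\ll1$, where $\Gamma$ is the atomic linewidth and $\Delta$ the read detuning. This parameter is about 0.01 at a detuning of 500 MHz. We neglect the action of each laser on the other ground hyperfine manifold.

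For $L=4$, blocks can be shelved in $|2,0\rangle$, $|2,-1\rangle$ and $|2,-2\rangle$, into which $|e\rangle$ does not decay. These states are not dark to the read pulse, so the unused blocks should be removed once the herald has arrived. One way is to park the selected block in $|1,0\rangle$ while the $F=2$ atoms are pushed out. This permits one block to be read per train.

The first row of Table I follows from the expression of Ref. [10] at unit retrieval efficiency,

$$
g^{(2)}_{w,r}=1+\frac{1-p}{p\,[1+(N_m-1)\xi_{eg}/E]} .
$$

The second row is the estimate $g^{(2)}_{w,r}\approx1+(1-\epsilon)/(p+Kn)$, with $L=1$ and $K$ from Eq. (S8). There we apply $K$ to the background only, which favors that scheme. The last two rows follow from Eq. (3), which guarantees $g^{(2)}_{w,r}\ge g_0$ whenever $\epsilon<1/2$ and

$$
N_mp\le\frac{LC_w\,[1-Kp(g_0-1)]}{K(g_0-1)+L/\xi_{es}} .
$$

Letting $p\to0$ gives the lower bound in Eq. (6).
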